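# Normal forms of convex hulls at the vertices of support tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a normal form, with respect to diffeomorphisms, of the convex hull of a generic compact hypersurface in four-dimensional space at a vertex of a support tetrahedron. This was the only singularity in that dimension without a known normal form. It has exactly 29 numerical moduli and is determined by terms of quasidegree at most six. At typical vertices of support tetrahedra in higher dimensions, the moduli are seven functions of one variable in dimension five, one function of two variables in dimension six, and three numbers from dimension seven on.

## Introduction

The *convex hull* of a compact set in an affine space is the smallest convex set containing it. Even for a smooth hypersurface the boundary of the hull need not be smooth. For instance, its curvature jumps where a plane curve meets a double tangent segment. The germs of the hull at such points are its *singularities*. We consider them up to diffeomorphisms of the ambient space.

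This paper deals with support hyperplanes touching the hypersurface at the four vertices of a tetrahedron. The singularity at such a vertex is denoted by $\mathcal R_3$.

**Three-dimensional space.** Zakalyukin [11] showed that hulls of generic surfaces have two kinds of singularities. Each is diffeomorphic to the region under the graph of a squared distance function on the plane. The distance is taken to a half-plane or to an angle, and the size of the angle is a modulus.

**Four-dimensional space.** The list of generic singularities is due to Sedykh [9] and Bogaevsky [2, 3]. It consists of $\mathcal R_1$, $\mathcal R_2^0$, $\mathcal R_2^\pm$, $\mathcal V_3$ and $\mathcal R_3$, and these papers give normal forms for all but the last. Sedykh [6] found three moduli of $\mathcal R_3$. Bogaevsky proved that it has no functional moduli and at least nine numerical ones, and that it is defined by a polynomial of bounded but unspecified degree. He left the normal form and the exact number of moduli open.

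We answer both questions. The normal form contains a sign and
$$3+6+9+8+3=29$$
real parameters, in quasidegrees $2,\dots,6$. It is unique up to renumbering the three edges at the vertex. All parameter values outside a proper algebraic subset are realized by hypersurfaces. We also show that a generic singularity $\mathcal R_3$ is not given by the squared distance to a curvilinear trihedral angle in any Riemannian metric. The absence of a distance representation was suggested in [3].

**Higher dimensions.** Sedykh [8] proved that convex hulls have irremovable functional moduli in dimensions $n\ge5$. For each such $n$ we find the normal form and a complete system of invariants at typical vertices of support tetrahedra. At these points functional moduli occur only for $n=5,6$. Other singularities in these dimensions are not considered.

**Generating families.** As in [3], the hull is described by a family of functions on an octant. Our equivalence of families is the sign-preserving version of Tsukada's reticular $\mathcal P$-$\mathcal K$-equivalence [10]. The module of trivial deformations and the use of the Euler field come from Lemma 3 of [3]. For the use of the Legendre transform in this subject see [7].

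In [3] the codimension of that module is shown to be finite by a calculation at a trihedral angle with right angles. To find the generic codimension we compute the additional relations that appear when this angle is perturbed. We then prove that the remaining coefficients are invariant under all diffeomorphisms of the hull, and that they can be prescribed by choosing the hypersurface.

**Terminology.** Smooth means $C^\infty$. Hypersurfaces are compact, embedded and without boundary. A property is *generic* if it holds on a residual set of embeddings; for $n=4$ we obtain an open dense set. *Typical* points of a manifold are those of an open dense subset.

**Organization of the paper.** Section 1 contains the normal forms and the results, Theorems 2 and 3. In Section 2 the main Theorem 2 is split into Theorems 4, 5 and 6. These and Theorem 3 are proved in Section 3.

## 1. Classification of vertex singularities

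### Support tetrahedra and families

**Definition.** Suppose that a hypersurface in $\mathbb R^n$, $n\ge4$, lies on one side of a hyperplane and meets it in exactly four points. If these points are affinely independent and the tangencies are non-degenerate, the points span a *support tetrahedron*.

Put $m=n-4$. We use the variables
$$\kappa=(p,q,r)=(p_1,p_2,p_3),\qquad \mu=(x,y,z)=(x_1,x_2,x_3),\qquad t\in\mathbb R,\qquad w\in\mathbb R^m .$$
Degree means quasidegree, with $\deg p_i=\deg x_i=1$, $\deg t=2$ and $\deg w_j=0$. The symbol $O(k)$ denotes a smooth germ in the ideal generated by the monomials of degree at least $k$. The component $F_k$ of degree $k$ of a germ $F$ is a polynomial in $\kappa,\mu,t$ with coefficients smooth in $w$.

**Definition.** A *family* is a smooth germ $F=F_2+O(3)$ at the origin, where
$$F_2=\tfrac12\langle A\kappa,\kappa\rangle+\langle\kappa,\mu\rangle+t,\qquad A=A(w)=\begin{pmatrix}1&a&b\\a&1&c\\b&c&1\end{pmatrix}$$
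and $A$ is positive definite. It defines the germ of the set
$$\mathcal R_3(F)=\Big\{(\mu,t,w):\ \min_{p,q,r\ge0}F\le0\Big\}\subset\mathbb R^n .$$
The minimum is taken over small $\kappa$, where $F$ is strictly convex in $\kappa$.

### Normal forms

Write $e_1=qr$, $e_2=pr$, $e_3=pq$ and $e=pqr$.

**Definition.** A *normal form* is a family
$$F=F_2\pm pqr+\sum_{k=1}^4\ \sum_{i,j=1}^3 (C_k)_{ij}\,x_i^k e_j ,$$
whose matrices $C_k(w)$ satisfy the conditions of the following table. The table also defines a number $d$.

| | $n=4$ | $n=5$ | $n\ge6$ |
|---|---|---|---|
| $C_1$ | diagonal plus skew-symmetric | skew-symmetric | $0$ |
| $C_2$ | arbitrary | skew-symmetric, with entries $12,23,31$ summing to zero | $0$ |
| $C_3$ | traceless | $0$ | $0$ |
| $C_4$ | skew-symmetric | $0$ | $0$ |
| $d$ | $6$ | $4$ | $3$ |

A *permutation* will mean a permutation of the three pairs $(p_i,x_i)$. Permutations and local diffeomorphisms of $(\mathbb R^m,0)$ take normal forms to normal forms.

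In Section 2 we define *regular* families by finitely many explicit rank conditions on $A(0)$, $dA(0)$ and $F_3|_{w=0}$. These conditions exclude a proper algebraic subset. For a normal form with $n=4$ they involve only $a,b,c$, $C_1$ and the sign.

### Results

The part of the main theorem of [3] that concerns $\mathcal R_3$ reads as follows. It is not used in our proofs.

**Theorem 1 (Bogaevsky).** *At each vertex of a support tetrahedron, the convex hull of a generic hypersurface in $\mathbb R^4$ is diffeomorphic to $\mathcal R_3(F)$ for a polynomial family $F$. The degree of $F$ has a bound independent of the hypersurface.*

Our main result replaces it by a classification.

**Theorem 2.** *Let $n\ge4$.*

1. *The convex hull of a generic hypersurface in $\mathbb R^n$ is diffeomorphic to $\mathcal R_3(F)$, with $F$ a regular normal form, at the vertices of all support tetrahedra if $n=4$, and of typical ones if $n\ge5$.*
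2. *Two regular normal forms define diffeomorphic germs if and only if they differ by a permutation and a local diffeomorphism of $(\mathbb R^m,0)$.*
3. *Every regular normal form occurs at a vertex of a support tetrahedron of some hypersurface.*
4. *Adding terms $O(d+1)$ to a regular family $F$ does not change $\mathcal R_3(F)$ up to diffeomorphism. The number $d$ cannot be lowered.*

For $n=4$ the moduli are thus $a,b,c$ and the $6+9+8+3$ free entries of $C_1,\dots,C_4$.

For a regular family the map $w\mapsto(a,b,c)$ has maximal rank. If $n=5$, one of $a,b,c$ can be taken as the parameter, and $2+3+2=7$ functions of it remain. If $n=6$, two of them can be taken as parameters, and the third remains as a function. If $n\ge7$, the normal form becomes
$$\tfrac12(p^2+q^2+r^2)+(a_0+w_1)pq+(b_0+w_2)pr+(c_0+w_3)qr\pm pqr+px+qy+rz+t .$$

A *trihedral angle* in $(\mathbb R^3,0)$ is the set where three smooth functions are non-negative, these functions vanishing at $0$ and having independent differentials there.

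**Theorem 3.** *At a vertex of a support tetrahedron, the convex hull of a generic hypersurface in $\mathbb R^4$ is not diffeomorphic to the germ at the origin of $\{t\le\frac12\operatorname{dist}^2(\mu,\Omega)\}$, for any trihedral angle $\Omega$ and any smooth Riemannian metric on $\mathbb R^3$.*

## 2. Reduction to normal forms

### The algebra of a family

Fix $w$ and put $u=A\kappa+\mu$. Consider the graded algebras
$$P=\mathbb R[\mu],\qquad B=\mathbb R[\mu,t],\qquad Q=\mathbb R[\kappa,\mu,t]/(F_2,\ p_1u_1,\ p_2u_2,\ p_3u_3).$$
For $I\subset\{1,2,3\}$ let $A_I$ be the corresponding principal submatrix, and let $p_I=\prod_{i\in I}p_i$. Let $L_I$ be the variety
$$p_i=0\ \ (i\notin I),\qquad u_i=0\ \ (i\in I),\qquad F_2=0 .$$
It is parametrized by $\mu$.

**Lemma 1.** *The eight monomials $p_I$ form a basis of $Q$ over $P$. The multiplication table is rational in $a,b,c$ and has no poles at positive definite $A$. An element of $Q$ vanishing on every $L_I$ is zero.*

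*Proof.* The relation $F_2=0$ eliminates $t$. The relations $u_ip_I=0$, $i\in I$, form a linear system with matrix $A_I$ for the products $p_ip_I$, $i\in I$. Solving it shows that the $P$-span of the eight monomials is an ideal containing $1$.

On $L_I$ the monomial $p_J$ vanishes unless $J\subset I$, and $p_I$ does not vanish identically. So if $\sum c_Jp_J$, with $c_J\in P$, vanishes on every $L_I$, induction on $|I|$ gives $c_I=0$. $\square$

Define the graded $B$-submodules
$$T=B\langle1,p,q,r\rangle,\qquad N=T+BF_3+\sum_jB\,\partial_{w_j}F_2$$
of $Q$. In $Q$ the element $\tau=\langle\kappa,\mu\rangle$ equals $-2t$. Hence $T=P+B\langle p,q,r\rangle$, and $N_k$ is the image in $Q_k$ of the map
$$D_k(\eta,\xi,\chi,h)=\eta+\langle\xi,\kappa\rangle+\langle\chi,\partial_wF_2\rangle+hF_3$$
defined on $P_k\oplus B_{k-1}^3\oplus B_{k-2}^m\oplus B_{k-3}$. The module $T$ contains the elements
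$$\begin{aligned}\rho_1&=(\tau+x^2)p=(z-bx)e_2+(y-ax)e_3,\\ \rho_2&=(\tau+y^2)q=(z-cy)e_1+(x-ay)e_3,\\ \rho_3&=(\tau+z^2)r=(y-cz)e_1+(x-bz)e_2 .\end{aligned}\tag{1}$$
These formulas also show that every element of $T_3$ has zero $e$-coordinate in the basis of Lemma 1.

### Equivalence of families

An *equivalence* is a transformation
$$F\mapsto V_0\,F\big(V_1p,V_2q,V_3r,\Psi(\mu,t,w)\big),$$
where the $V_i$ are positive smooth germs in all the variables and $\Psi$ is a local diffeomorphism of $(\mathbb R^n,0)$. It replaces $\mathcal R_3(F)$ by its inverse image under $\Psi$.

We shall use diffeomorphisms of the form
$$\Psi=\big(\Lambda(\mu+\xi),\ \Lambda^2(t+\eta),\ w+\chi\big).\tag{2}$$
Here $\Lambda>0$, $\xi=O(2)$ and $\chi=O(1)$ are germs in $(\mu,t,w)$, and $\eta=O(3)$ is a germ in $(\mu,w)$. Put $F^\Psi=\Lambda^{-2}F(\Lambda\kappa,\Psi)$.

The component $F_j$ contributes $\Lambda^{j-2}F_j(\kappa,\mu+\xi,t+\eta,w+\chi)$ to $F^\Psi$. Therefore
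$$F^\Psi=F_2+\lambda F_3+D_3(\eta_3,\xi_2,\chi_1,0)+O(4),\qquad\lambda=\Lambda(0,0,w),\tag{3}$$
where subscripts indicate degrees. If $k\ge4$ and $\eta=O(k)$, $\xi=O(k-1)$, $\chi=O(k-2)$, $h=\Lambda-1=O(k-3)$, then
$$F^\Psi=F+D_k(\eta_k,\xi_{k-1},\chi_{k-2},h_{k-3})+O(k+1).\tag{4}$$

### Regular families

For $3\le k\le d$ let $W_k$ be the space of polynomials $\sum(C_{k-2})_{ij}x_i^{k-2}e_j$ allowed by the table. Put $W_k=0$ for $k>d$.

Let $U'_k\subset Q_k$ be spanned by the products $p_iH(u)$, where $H$ is a form of degree $k-1$. Let $U_k$ be spanned by $U'_k$ and the forms of degree $k$ in $u$. These spaces will describe variations of the hypersurface.

**Definition.** A family is *regular* if the following conditions hold at $w=0$:

- (a) the map $w\mapsto(a,b,c)$ has rank $\min(m,3)$;
- (b) $Q_k=N_k+W_k$ for $3\le k\le d+1$;
- (c) $Q_3=T_3+U_3$, and $Q_k=N_k+U_k$ for $4\le k\le d$.

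The conditions then hold for all small $w$, and the decompositions can be chosen smoothly in $w$. Since $Q$ is generated over $P$ in degrees at most $3$, condition (b) gives $Q_k=N_k$ for all $k>d$.

The dimensions of $B_0,\dots,B_5$ are $1,3,7,13,22,34$, and $\dim Q_k=4k^2+2$ for $k\ge1$. Adding $\dim W_k$ to the dimension of the domain of $D_k$ gives the following numbers.

| $k$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $n=4$ | $32+6$ | $57+9$ | $94+8$ | $143+3$ |
| $n=5$ | $35+3$ | $64+2$ | | |
| $\dim Q_k$ | $38$ | $66$ | $102$ | $146$ |

Consequently, for a regular family with $n\in\{4,5\}$ and $3\le k\le d$,
$$D_k(\eta,\xi,\chi,h)+G=0\ \text{ in }Q,\quad G\in W_k\quad\Longrightarrow\quad(\eta,\xi,\chi,h,G)=0.\tag{5}$$

**Theorem 4.** *The data $(A(0),dA(0),F_3|_{w=0})$ of non-regular families form a proper algebraic subset of the space of all such data.*

**Theorem 5.** *Regularity of $F$ depends only on the diffeomorphism class of $\mathcal R_3(F)$. Every regular family is equivalent to a normal form. Statements 2 and 4 of Theorem 2 hold.*

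### Families of convex hulls

**Theorem 6.** *At any vertex of a support tetrahedron, the convex hull is diffeomorphic to $\mathcal R_3(F)$ for some family $F$. Every regular family occurs in this way. For a generic hypersurface $F$ is regular at the vertices of all support tetrahedra if $n=4$, and of typical ones if $n\ge5$.*

Theorems 5 and 6 together give Theorem 2.

## 3. Proofs

### Proof of Theorem 4

By Lemma 1, each equality in (a)–(c) says that a matrix depending rationally on the data has maximal rank. It is therefore enough to satisfy each equality separately at one point. For (a) this is clear.

Put
$$\omega_1=ye_3,\qquad\omega_2=ze_1,\qquad\omega_3=xe_2,\qquad\hat e=2e+xe_1+ye_2+ze_3,$$
and take $F_3=\hat e-\omega_1-\omega_2-\omega_3$ throughout. This polynomial is invariant under cyclic permutations, so we usually write only one of three cyclically related formulas.

**Relations for $a=b=c=0$.** Modulo $T$, formulas (1) give $x_ie_j\equiv-x_je_i$ for $i\ne j$. Thus $zxe_2\equiv-zye_1\equiv xye_3\equiv-xze_2$, and
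$$\omega_3\equiv-ye_1,\qquad z\omega_3\equiv0\pmod T.\tag{6}$$
Since $p_i^2=-x_ip_i$, we have $\tau e_3=ze-(x^2+y^2)e_3$ and $\tau e=-|\mu|^2e$. The inclusion $\tau\rho_3\in T$ now gives
$$2xye\equiv(x^2-y^2)\omega_3,\qquad xy\hat e\equiv0\pmod T.\tag{7}$$
Multiplication by $\sigma=2\tau+|\mu|^2$ preserves $T$ and $N$, and
$$\sigma e_i\equiv x_i\hat e,\qquad\sigma\hat e\equiv|\mu|^2\sum x_ie_i\equiv\sum x_i^3e_i\pmod T.$$
Hence the elements $F_3$, $xyF_3$ and $\sigma F_3$ yield
$$\hat e\equiv\omega_1+\omega_2+\omega_3,\qquad xy\omega_3\equiv0,\qquad\sum x_i^3e_i\equiv0\pmod N.\tag{8}$$

The first relation eliminates $e$. By (6) and (8), for $k\ge3$ the space $Q_k/N_k$ is spanned by $x^{k-2}e_1$, $x^{k-3}\omega_3$, $y^{k-3}\omega_3$ and their cyclic images. Up to sign these are the nine monomials $x_i^{k-2}e_j$.

**Condition (c).** Keep $a=b=c=0$, so that $u_i^2=x_iu_i$. Then $U=\bigoplus U_k$ contains $Pu_1u_2u_3$ and the elements $y^jz^lu_2u_3$ and $y^jz^lpu_2u_3$. Since $u_1-p=x$, the space $T+U$ contains
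$$P\cdot\Big(e+\sum x_ie_i\Big),\qquad y^jz^le_1,\qquad xy^jz^le_1 .$$
An element $x^iy^j\omega_3=x^{i+1}y^je_2\equiv-x^iy^{j+1}e_1$ of degree at most $6$ has $i\le1$ or $j\le1$, so it also lies in $T+U$.

For $3\le k\le6$ the space $Q_k/(T_k+U_k)$ is therefore spanned by the $x_i^{k-2}e_i$. These vanish in it if $k=3$. If $k\ge4$, then $x^{k-3}F_3\equiv-x^{k-2}e_1$ in this space. This proves (c).

**Condition (b) for $n\ge5$.** Keep $a=b=c=0$ at $w=0$, and take $\partial_{w_1}F_2=s=e_1+e_2+e_3$. Modulo $T$,
$$xs\equiv xe_1+\omega_3-\omega_2,\qquad xys\equiv(y-x)\omega_3 .$$
Thus $Q_3/N_3$ is spanned by the $\omega_i$, and $Q_4/N_4$ by $(x+y)\omega_3\equiv x^2e_2-y^2e_1$ and its cyclic images. By (8), $Q_5=N_5$. Moreover,
$$0\equiv\sigma s\equiv(x+y+z)\hat e\equiv(x+y)\omega_3+(y+z)\omega_1+(z+x)\omega_2\pmod N.$$
This proves (b) for $n=5$.

For $n\ge6$ take also $\partial_{w_2}F_2=e_1-e_2$. Its products with $x,y,z$ give
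$$\omega_2\equiv2\omega_3,\qquad\omega_1\equiv2\omega_3,\qquad\omega_1+\omega_2\equiv0\pmod N.$$
Hence $Q_3=N_3$, and (b) follows.

**Condition (b) for $n=4$.** For $k=3,4,5$ it follows from (6) and (8). The last relation of (8), multiplied by $x$, gives $x^4e_1\equiv z^3\omega_2-y^3\omega_3$. So for $a=b=c=0$ and $k=6,7$, the space $Q_k/N_k$ is spanned by $x^{k-3}\omega_3$, $y^{k-3}\omega_3$ and their cyclic images.

Put
$$\theta_1=(z^3-y^3)\omega_1,\qquad\theta_2=(x^3-z^3)\omega_2,\qquad\theta_3=(y^3-x^3)\omega_3 .$$
The space $W_6$ supplies $(x^3+y^3)\omega_3$, while $x\theta_3\equiv-x^4\omega_3$ and $y\theta_3\equiv y^4\omega_3$. Therefore, for $a=b=c=0$,
$$Q_6=N_6+W_6+\sum\mathbb R\theta_i,\qquad Q_7=N_7+\sum P_1\theta_i.\tag{9}$$

We obtain the $\theta_i$ by perturbing $A$. Let $a=b=c=\varepsilon$, and identify the spaces $Q$ for different $\varepsilon$ by the basis of Lemma 1. Let $\delta\in P_3$ be the determinant of the matrix expressing $\rho_1,\rho_2,\rho_3$ through $e_1,e_2,e_3$ in (1). Cramer's rule gives $\delta e_j\in T$. Since $\delta F_3\in N$, we get $\delta e\in N$. Hence
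$$\zeta=2z(\tau+y^2+z^2-2\varepsilon yz)\rho_3-2\delta e+(x^2-y^2)(x\rho_1-y\rho_2+z\rho_3)$$
belongs to $N_6$ for every small $\varepsilon$.

The relations $u_1e_3=u_2e_3=0$ give, modulo $\varepsilon^2$,
$$\tau e_3=(z-\varepsilon x-\varepsilon y)e-(x^2+y^2-2\varepsilon xy)e_3 .$$
From its cyclic images and (1) we find, again modulo $\varepsilon^2$,
$$\begin{aligned}(\tau+y^2+z^2-2\varepsilon yz)\rho_3={}&\big[2xy-\varepsilon(x^2+y^2+2xz+2yz)\big]e\\&+\big[x(y^2-x^2)-\varepsilon z(y-x)(y+3x)\big]e_2,\\ \delta={}&2xyz-\varepsilon(x^2y+xy^2+x^2z+xz^2+y^2z+yz^2),\\ x\rho_1-y\rho_2+z\rho_3={}&2xze_2+\varepsilon\big[(y^2-z^2)e_1-(x^2+z^2)e_2+(y^2-x^2)e_3\big].\end{aligned}$$
Thus $\zeta=0$ at $\varepsilon=0$, and $\zeta/\varepsilon$ tends to
$$2(x+y)(xy-z^2)e-2z^2(y-x)(y+3x)e_2+(x^2-y^2)\big[(y^2-z^2)e_1-(x^2+z^2)e_2+(y^2-x^2)e_3\big].$$
By (6) and (7), modulo the module $T$ for $\varepsilon=0$, the three summands are
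$$\begin{gathered}(x+y)(x^2-y^2)\omega_3-z(y^2-z^2)\omega_1-z(z^2-x^2)\omega_2,\\ 2y^2z\,\omega_1,\\ -(x+y)(x^2-y^2)\omega_3-y^2(y+z)\omega_1+x^2(x-z)\omega_2 .\end{gathered}$$
Their sum is $\theta_1+\theta_2$. The cyclic images of $\zeta$ give $\theta_2+\theta_3$ and $\theta_3+\theta_1$.

We may therefore replace the $\theta_i$ in (9) by the limits of $\zeta/\varepsilon$ and its cyclic images. All the spanning vectors then extend continuously in $\varepsilon$, so they still span for small $\varepsilon\ne0$. For such $\varepsilon$ the vector $\zeta/\varepsilon$ and its cyclic images lie in $N$. Hence $Q_6=N_6+W_6$ and $Q_7=N_7$. $\square$

### Diffeomorphisms of the sets $\mathcal R_3(F)$

**Lemma 2.** *Let a local diffeomorphism $\Psi$ of $(\mathbb R^n,0)$ take $\mathcal R_3(F')$ onto $\mathcal R_3(F)$. After a permutation and a change of $w$ are applied to $F$, we have $F_2=F'_2$, and $\Psi$ has the form (2). If then $F^\Psi-F'=G+O(k+1)$ with $G$ of degree $k\ge3$, the class of $G$ in $Q$ is zero for all small $w$.*

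*Proof.* Since $F_t>0$, the boundary of $\mathcal R_3(F)$ is the graph of a Lipschitz function $t=\varphi(\mu,w)$. The minimizing $\kappa$ is characterized by
$$p_i\ge0,\qquad F_{p_i}\ge0,\qquad p_iF_{p_i}=0 .$$
For each $I$, the equations $F=0$, $p_i=0$ $(i\notin I)$, $F_{p_i}=0$ $(i\in I)$ determine $\kappa$ and $t=\varphi_I$ as smooth functions of $(\mu,w)$. Their leading terms parametrize $L_I$. In particular,
$$\varphi_I=\beta_I+O(3),\qquad\beta_I=\tfrac12\langle A_I^{-1}\mu_I,\mu_I\rangle .$$
We have $\beta_I\le\beta_J$ if and only if $I\subset J$. Indeed, $\beta_I$ is the maximum of $t-F_2$ over $\kappa\in\mathbb R^I$, and its kernel is $\{\mu_I=0\}$.

The function $\varphi$ equals $\varphi_I$ on the region $\Omega_I$ given by $p_i\ge0$ $(i\in I)$ and $F_{p_i}\ge0$ $(i\notin I)$. These three functions have independent differentials in $\mu$, so $\Omega_I$ is diffeomorphic to an octant times $\mathbb R^m$. The eight regions cover a neighborhood of the origin.

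The Hessians of the $\varphi_I$ are pairwise distinct near the origin. Hence $\varphi$ is not $C^2$ at any point common to two regions, and the smooth part of the boundary has eight local components. Their closures intersect in $Z=\{\mu=0,\ t=0\}$.

It follows that $\Psi$ induces a bijection $\pi$ of the sets $I$. It also preserves $Z$ and the cooriented tangent hyperplanes $dt=0$ along $Z$. So
$$\Psi=\big(K\mu+O(2),\ \ \lambda^2t+S(\mu)+O(3),\ \ \psi(w)+O(1)\big),$$
where the invertible matrix $K$, the number $\lambda>0$ and the quadratic form $S$ depend on $w$. Changing $w$ in $F$, we make $\psi$ the identity. Comparing quadratic terms along rays inside each region gives
$$\beta_{\pi(I)}(K\mu)=\lambda^2\beta'_I(\mu)+S(\mu).$$

Thus $\pi$ is an automorphism of the lattice of subsets, and a permutation makes it the identity. The case $I=\varnothing$ gives $S=0$ and shows that $K$ preserves the positive octant. The cases $I=\{i\}$ then give $K=\lambda\,\mathrm{Id}$. The case $I=\{1,2,3\}$ gives $A=A'$.

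The zero set of $t\circ\Psi$ is a graph $t=-\eta(\mu,w)$ with $\eta=O(3)$. Hence $t\circ\Psi=\Lambda^2(t+\eta)$ with $\Lambda|_Z=\lambda$, and $\Psi$ has the form (2).

For the last statement, join $F'$ to $F^\Psi$ by a segment of families, and differentiate the equation $F=0$ defining $\varphi_I$ along it. The terms containing derivatives of $\kappa$ vanish. So $\varphi_I$ changes by $-G|_{L_I}+O(k+1)$. The two families define the same set, and therefore $G|_{L_I}$ vanishes on an open cone for each $I$. By Lemma 1, $G=0$ in $Q$. $\square$

### Proof of Theorem 5

**Invariance of regularity.** In the situation of Lemma 2, formula (3) gives
$$F'_3=\lambda F_3+D_3(\eta_3,\xi_2,\chi_1,0)\quad\text{in }Q.\tag{10}$$
So the two families have the same module $N$. The spaces $W_k$, $U_k$ and $T_k$ are compatible with permutations. Hence conditions (a)–(c) are invariant.

**Uniqueness.** Let $F$ and $F'$ in Lemma 2 be regular normal forms. The $e$-coordinates in (10) show that their signs agree and that $\lambda=1$. For $n\ge6$ this gives $F=F'$.

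For $n=4,5$ we have $F_3-F'_3\in W_3$. By (5) and (10), $F_3=F'_3$ and $\eta_3,\xi_2,\chi_1$ vanish. Thus the hypotheses of (4) hold with $k=4$.

Suppose that they hold for some $k\le d$, and that $F-F'=O(k)$. By (4) and Lemma 2,
$$D_k(\eta_k,\xi_{k-1},\chi_{k-2},h_{k-3})+F_k-F'_k=0\quad\text{in }Q.$$
By (5), $F_k=F'_k$ and the hypotheses of (4) hold for $k+1$. Induction gives $F=F'$. The converse in statement 2 of Theorem 2 is evident.

**Determinacy.** We use Mather's homotopy method. Let $F$ be regular, $G=O(d+1)$ and $F^s=F+sG$. Fix $s_0\in[0,1]$.

Let $\mathcal E$ and $\mathcal B$ be the rings of smooth germs at $(0,s_0)$ in $(\kappa,\mu,t,w,s)$ and in $(\mu,t,w,s)$ respectively. Denote their ideals $O(k)$ by $\mathcal E^k$ and $\mathcal B^k$, and the maximal ideal of $\mathcal B$ by $\mathfrak m$. Put
$$\mathcal J=(F^s,\ pF^s_p,\ qF^s_q,\ rF^s_r)\subset\mathcal E,\qquad E=\sum(p_i\partial_{p_i}+x_i\partial_{x_i})+2t\partial_t .$$
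Then $EF^s-2F^s=F_3+O(4)$. Consider the $\mathcal B$-submodule
$$\mathcal T=\mathcal E^{d-1}\mathcal J+\mathcal B^{d+1}F^s_t+\sum\mathcal B^{d}F^s_{x_i}+\sum\mathcal B^{d-1}F^s_{w_j}+\mathcal B^{d-2}(EF^s-2F^s)$$
of $\mathcal E^{d+1}$. We claim that $\mathcal T=\mathcal E^{d+1}$.

By Lemma 1 with $\mu=0$, the ideal of the quadrics $p_i(A\kappa)_i$ contains all quartic forms in $\kappa$. By Nakayama's lemma,
$$\mathcal E^4\subset\mathcal J+\mathfrak m\mathcal E.\tag{11}$$
The Malgrange preparation theorem [1, 5] says that a finitely generated $\mathcal E$-module is finitely generated over $\mathcal B$ if its quotient by $\mathfrak m$ is finite-dimensional. It applies to $\mathcal E^{d+1}/\mathcal E^{d-1}\mathcal J$, which is annihilated by $\mathcal J$. So $\mathcal E^{d+1}/\mathcal T$ is finitely generated over $\mathcal B$.

For $k>d$, the equality $Q_k=N_k$ gives $\mathcal E^k\subset\mathcal T+\mathfrak m\mathcal E^k+\mathcal E^{k+1}$. For large $k$, inclusion (11) gives $\mathcal E^k\subset\mathcal E^4\mathcal E^{d+1}\subset\mathcal T+\mathfrak m\mathcal E^{d+1}$. Hence $\mathcal E^{d+1}=\mathcal T+\mathfrak m\mathcal E^{d+1}$, and Nakayama's lemma proves the claim.

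In particular, $\partial_sF^s=G=vF^s+gF^s$ for a function $g$ and a vector field $v$ depending on $s$. This field vanishes at the origin, is tangent to each hyperplane $p_i=0$, and projects to the $(\mu,t,w)$-space. The flow of $\partial_s-v$ gives equivalences between the $F^s$ for $s$ near $s_0$. Since $[0,1]$ is connected, $F+G$ is equivalent to $F$.

**Existence.** We need the following step.

**Lemma 3.** *Let $F'-F=G+O(k+1)$, with $G$ of degree $k\ge3$. Suppose that $G=D_k(\eta,\xi,\chi,h)$ in $Q$, with coefficients smooth in $w$ and with $h=0$ if $k=3$. Then some equivalence takes $F$ to $F'+O(k+1)$ and preserves the lowest-degree component of every germ.*

*Proof.* Apply (3) or (4) with $\Lambda=1+h$. The remaining difference in degree $k$ is $g_0F_2+\sum g_ip_iu_i$, with $g_i$ of degree $k-2$. The $g_i$ can be chosen smooth in $w$ because $\dim Q_k$ is constant. Now apply the equivalence with $V_i=1+g_i$ and $\Psi=\mathrm{id}$. $\square$

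Let $F$ be regular. By (b) for $k=3$, the $e$-coordinate of $F_3$ is non-zero. The scaling (2) with $\Lambda=\lambda(w)$ and $\xi,\eta,\chi=0$ makes it $\pm1$. By (b) again, $F_3\mp e$ is then the sum in $Q$ of an element of $W_3$ and a value of $D_3$ with $h=0$.

Lemma 3 now normalizes degree $3$, and then degrees $4,\dots,d$ in turn. Determinacy removes the remainder.

Finally, $d$ cannot be lowered. For $n=4,5$, replace $C_{d-2}(0)$ by an allowed matrix outside its finite orbit under permutations. For $n\ge6$, change the sign of $pqr$. Regularity is preserved, and by uniqueness the diffeomorphism class changes. $\square$

### Proof of Theorem 6

**The family at a vertex.** Choose affine coordinates $(X,Y)\in\mathbb R^{n-1}\times\mathbb R$ in which the hypersurface $M$ lies in $Y\ge0$ and touches $Y=0$ at $v_0=0,v_1,v_2,v_3$. Near $v_j$ it is the graph of a function $f_j$ with positive definite Hessian.

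Let $g_j(\nu)$ be the Legendre transform of $f_j$, defined near $\nu=0$. Then $g_j(0)=0$, $\nabla g_j(0)=v_j$, and for small $\nu$
$$\max_M\big(\langle\nu,X\rangle-Y\big)=\max_jg_j(\nu).$$
Put $\gamma_i=g_i-g_0$ and
$$\Phi(\kappa,X)=\max_\nu\Big(\langle\nu,X\rangle-g_0(\nu)-\sum p_i\gamma_i(\nu)\Big),\tag{12}$$
the maximum being taken near $\nu=0$. At the maximizing $\nu$,
$$\Phi_{p_i}=-\gamma_i(\nu),\qquad X=\sum_{j=0}^3p_j\nabla g_j(\nu),\quad\text{where } p_0=1-p-q-r .$$
The matrix $\Phi_{\kappa\kappa}(0)$ is the Gram matrix of $v_1,v_2,v_3$ with respect to $f_0''(0)$, so it is positive definite.

Let $\kappa\ge0$ minimize $\Phi(\cdot,X)$. Then $\gamma_i(\nu)\le0$ and $p_i\gamma_i(\nu)=0$. So the hyperplane $Y=\langle\nu,\cdot\rangle-g_0(\nu)$ supports $M$, and touches it over $\nabla g_j(\nu)$ whenever $p_j>0$. The point $(X,\Phi)$ is the convex combination of these tangency points with weights $p_j$. It therefore lies on the boundary of the hull. Thus near the origin the hull is
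$$\Big\{\min_{\kappa\ge0}(\Phi-Y)\le0\Big\}.$$

We may assume that $v_1,v_2,v_3$ are the first basis vectors. Introduce the coordinates
$$t=f_0(X)-Y,\qquad x_i=-\gamma_i(\nabla f_0(X)),\qquad w_j=\partial f_0/\partial X_{j+3}.$$
In them $\Phi-Y=t+\langle\kappa,\mu\rangle+\frac12\langle A(w)\kappa,\kappa\rangle+O(3)$. Rescaling $p_i$ and $x_i$ by reciprocal positive functions of $w$ makes the diagonal entries of $A$ equal to $1$. We obtain a family whose data $A(0)$, $dA(0)$, $F_3|_{w=0}$ depend analytically on the 3-jets of the $g_j$.

**Realization.** Let $F^*$ be a regular family with matrix $A(w)$. Write $\nu=(\nu',\nu'')$ and $X=(X',w)$ in $\mathbb R^3\times\mathbb R^m$, and set
$$g_0=\tfrac12|\nu''|^2+\tfrac12\langle A(\nu'')^{-1}\nu',\nu'\rangle-H_0(\nu),\qquad\gamma_i=-\nu_i-H_i(\nu).$$
Here $H_0$ has order at least $3$ in $\nu'$, and $H_1,H_2,H_3$ have order at least $2$. Use the coordinates
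$$\mu=A(w)X',\qquad t=\tfrac12|w|^2+\tfrac12\langle A(w)X',X'\rangle-Y,\qquad w .$$

The maximum in (12) is attained at $\nu'=u+O(2)$, $\nu''=w+O(2)$. If all $H_j$ vanish, then $F=\Phi-Y$ equals $F^*_2+O(4)$.

Add to $H_0$ a form $\dot H_0$ of degree $k\ge3$ in $\nu'$, and to $H_i$ forms $\dot H_i$ of degree $k-1$, with coefficients smooth in $\nu''$. Differentiating the critical value (12) along this change shows that $F$ changes by
$$\dot H_0(u,w)+\sum p_i\dot H_i(u,w)+O(k+1).$$
The leading term represents an arbitrary element of $U_k$ depending smoothly on $w$.

By (c), we can choose this term for $k=3$ so that $F^*_3-F_3\in T_3$. Lemma 3 then takes $F$ to $F^*+O(4)$.

Suppose that a composition of equivalences from Lemma 3 takes $F$ to $F^*+O(k)$, where $4\le k\le d$. It acts linearly on germs and preserves lowest components. So a change of the $H_j$ as above alters the transformed family by the same leading term. By (c), we can make its difference from $F^*$ in degree $k$ belong to $N_k$, and Lemma 3 applies again. After degree $d$, determinacy shows that $F$ is equivalent to $F^*$.

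It remains to construct $M$. For small $\varepsilon>0$ the functions $g_0$ and $g_i=g_0+\varepsilon\gamma_i$ have positive definite Hessians at $0$. The factor $\varepsilon$ only rescales $\kappa$ in (12), so it does not affect the set defined by the family.

The Legendre transforms of these four functions have non-degenerate zero minima at four affinely independent points. Extend them to a smooth function on a large ball, positive away from these points, and close up its graph inside $Y>0$. This is the required hypersurface.

**Genericity.** In the space of quadruples of 3-jets of immersions $M\to\mathbb R^n$, consider those with a common tangent hyperplane, affinely independent target points, and definite second fundamental forms of the same sign. They form a submanifold $\Sigma$ of codimension $3n$.

The construction of the family applies to any such quadruple, and by Theorem 5 its regularity does not depend on the choices made. Let $\Sigma'\subset\Sigma$ be the closed subset where regularity fails at the first point. Locally it is an analytic subset.

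This subset has no interior points. Otherwise, fix the hyperplane and the four points, and vary the quadratic and cubic terms of the $g_j$. These terms range over a convex set, so by analyticity regularity would fail for all of them. Every support tetrahedron can be moved affinely to the fixed position. This contradicts Theorem 4 and the realization just proved.

Thus $\Sigma'$ lies in a countable union of submanifolds of codimension greater than $3n$. The same holds for the other three points. By the multijet transversality theorem [4, Chapter II, §4], for a residual set of embeddings the multijet extension is transversal to $\Sigma$ and to all these submanifolds.

The source of this extension has dimension $4(n-1)$. So the support tetrahedra form a manifold of dimension $n-4$. Those with a non-regular vertex form a closed nowhere dense subset, which is empty if $n=4$.

For $n=4$ we also check openness. By [11] (see also [3, §1]), for an open dense set of hypersurfaces each support hyperplane has type $A_1$, $2A_1$, $3A_1$, $4A_1$, $A_3$ or $A_1A_3$, with affinely independent tangency points. Here $A_l$ means that the height function is locally $s_1^{l+1}+s_2^2+s_3^2$.

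Under perturbation, a point $A_1$ produces at most one minimum and a point $A_3$ at most two. So if hypersurfaces converge to one from this set, any limit of their support tetrahedra is a support tetrahedron. Since regularity is an open condition on jets, regularity at all vertices is an open condition on this set. $\square$

### Proof of Theorem 3

Let $n=4$. We show that squared distance functions give families with
$$F_3\in T_3+U'_3,\tag{13}$$
while generic convex hulls do not. By (10), property (13) depends only on the diffeomorphism class of $\mathcal R_3(F)$.

**Distance functions.** Take geodesic normal coordinates at the vertex of $\Omega$. After a linear change, $\Omega=\{\nu_i+H_i(\nu)\ge0,\ i=1,2,3\}$ with $H_i$ of order at least $2$, and the metric at the origin is $A^{-1}$, where $A$ has unit diagonal. The function $\operatorname{dist}^2(\mu,\nu)$ differs from $\langle A^{-1}(\nu-\mu),\nu-\mu\rangle$ by terms of order at least $4$. Put
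$$F=t+\max_\nu\Big(\sum p_i\big(\nu_i+H_i(\nu)\big)-\tfrac12\operatorname{dist}^2(\mu,\nu)\Big).$$

At the minimizing $\kappa\ge0$, the maximizing $\nu$ lies in $\Omega$ and satisfies $p_i(\nu_i+H_i(\nu))=0$. It is therefore the point of $\Omega$ nearest to $\mu$. So $\mathcal R_3(F)=\{t\le\frac12\operatorname{dist}^2(\mu,\Omega)\}$.

The maximum is attained at $\nu=u+O(2)$. Hence $F=F_2+\sum p_iH_i(u)+O(4)$, and (13) holds.

**Convex hulls.** We have $\dim T_3\le\dim P_3+3\dim B_2=31$. The space $U'_3$ is spanned by the nine products $p_iu_ju_l$ with $j,l\ne i$. In $Q$,
$$\langle A^{-1}u,u\rangle=\langle A^{-1}\mu,\mu\rangle-2t .$$
So the three elements $p_i\langle A^{-1}u,u\rangle$ lie in $T_3\cap U'_3$. Restriction to the $L_{\{i\}}$ shows that they are independent. Thus for every $A$
$$\dim(T_3+U'_3)\le31+9-3=37<38=\dim Q_3 .$$
It follows that (13) is incompatible with the rank condition
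$$Q_3=T_3+U'_3+\mathbb RF_3.\tag{14}$$

Condition (14) holds for $a=b=c=0$ and the cubic $F_3$ from the proof of Theorem 4. Indeed, $pu_2^2\equiv\omega_1$ and $pu_2u_3\equiv e+ye_2+ze_3$ modulo $T$. So modulo $T_3+U'_3$ we have $\omega_i\equiv0$, $x_ie_i\equiv-e/2$ and $F_3\equiv e/2$.

Hence (14) excludes only a proper algebraic subset of the data, and it is invariant by (10). Some regular family satisfies it, and this family is realized by a hypersurface. The genericity argument of Theorem 6 therefore applies to regularity together with (14). For a generic hypersurface, (13) fails at every vertex of every support tetrahedron. $\square$
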